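\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\hD}{\hat{\Delta}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Finiteness of Moderately Discontinuous Homology]{A short proof of the finiteness theorem for Moderately Discontinuous Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez de Bobadilla, Heinze, Pe Pereira and Sampaio showed that the Moderately Discontinuous Homology of a subanalytic germ, with the inner or the outer metric, is finitely generated. We give a short proof which starts from the definition of the chains. It rests on two vanishing statements: above the dimension of the link, a germ carries no moderately discontinuous chains, and every cycle of a horn neighborhood bounds in any slightly wider one. The argument also gives the comparison with horn neighborhoods conjectured by Birbrair, and the finiteness and rationality of the jumping rates.
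\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Moderately Discontinuous Homology (MD Homology) is a bi-Lipschitz invariant of subanalytic germs, due to Fern\'andez de Bobadilla, Heinze, Pe Pereira and Sampaio~\cite{MDH}. Its simplices are cones which approach the vertex of a germ $X$ at linear speed. A simplex is identified with its subdivisions, and two simplices are identified if they differ by $o(t^b)$ at distance $t$ from the vertex. This gives groups $MDH^b_\bullet(X;A)$ for every $b\in(0,\infty]$.

The main structural result of~\cite{MDH} is that these groups are finitely generated for the inner and the outer metric. We reprove it, together with its two companions:
\begin{enumerate}
\item For every germ, closed or not, and every $b\in(0,\infty]$, the $b$-MD Homology is the homology of a finite simplicial complex (Theorem~\ref{theo:main}).
\item For the outer metric and $1\le b<\infty$, it is the homology of a punctured horn neighborhood of exponent slightly larger than $b$ (Corollary~\ref{cor:horn}).
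\item The jumping rates form a finite set of rational numbers (Corollary~\ref{cor:jumps}).
\end{enumerate}
Statement (1) gives finite generation over exactly those rings for which the homology of finite complexes is finitely generated. This restriction is not stated in~\cite{MDH}, but it cannot be removed (Remark~\ref{rem:rings}).

The idea is as follows. Continuous chains lying within $o(t^b)$ of $X$ map onto the $b$-MD chains of $X$, and we show that the kernel is acyclic. An $n$-cycle $w$ of the kernel is a sum of differences $\sigma_i'-\sigma_i$ of nearby simplices. Joining $\sigma_i$ to $\sigma_i'$ by segments moves $w$ into a horn around the facets of the $\sigma_i$. These facets have links of dimension less than $n$, and an application of Alexander duality shows that $w$ bounds in a slightly wider horn (Proposition~\ref{prop:horn}). The resulting filling is an $(n+1)$-chain close to the $n$-simplices $\sigma_i$. For dimension reasons it vanishes as a $b$-MD chain (Proposition~\ref{prop:vanish}), so it lies in the kernel.

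We now compare this with earlier work. The proof in~\cite[Section 11]{MDH} needs a density theorem for chains, invariance under metric homotopies, the theory of $b$-covers, and the Mayer--Vietoris and nerve theorems for such covers. These are applied to a countable family of convex horns, and an argument with invertible cobordisms finishes the proof. None of this machinery is used here, and we take only definitions from~\cite{MDH}. The analogue of (2) for homotopy groups is proved in~\cite{MDpi} by interpolating discontinuous maps of cubes; we do not need interpolation either.

Several ideas are borrowed. The plan of comparing with a direct limit of horns comes from~\cite{MDH}, as do the discontinuous projection and the shrinking of simplices in Section~\ref{sec:finiteb}. Section~\ref{sec:link} is an elementary version of its treatment of $b=\infty$. The use of Hardt's Theorem over a plane to locate the jumping rates is Parusi\'nski's argument in~\cite{MDH}; a similar device appears in~\cite{Zell}. The passage from the inner to the outer metric is a variant of the normal embedding of Birbrair and Mostowski~\cite{BM}. Chains close to a set of smaller dimension are the thin chains of Valette~\cite{Valette}, although we use none of his results. Our contribution is the acyclicity argument, with the two propositions on which it rests.

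\section{Subanalytic germs and their chains}

\subsection{Setting}

Subanalytic means globally subanalytic. All germs are subanalytic germs at the origin of a euclidean space. We adjoin the origin to each of them, which does not change its simplices. We write $W_t:=W\cap\{|x|=t\}$; for small $t>0$ this is the link of $W$. The letter $d$ denotes euclidean distance, and $|u|_1=\sum|u_i|$.

We use the basic results of o-minimal geometry freely~\cite{vdD}: cell decomposition, dimension theory, definable choice, curve selection and triangulation. We also use the following standard facts.
\begin{itemize}
\item \emph{Hardt's Theorem}~\cite[Ch.~9]{vdD}. A continuous definable map is definably trivial over each piece of some finite definable partition of its target, compatibly with finitely many given definable subsets of its source.
\item \emph{Good directions}~\cite[Ch.~7, (4.2)]{vdD}. If $B\subset\RR^n$ is definable and $\dim B<n$, then for a dense set of directions every line in that direction meets $B$ in a finite set.
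\item \emph{Puiseux and \L ojasiewicz}~\cite{DM}. A nonzero subanalytic function germ at $0^+$ is asymptotic to $at^\beta$ with $a\neq0$ and $\beta\in\QQ$. A continuous subanalytic map on a compact set is H\"older.
\item \emph{Duality}~\cite[VI.8.3]{Bredon}. For a compact triangulable pair $C'\subset C$ in $\SSS^k$ we have $H_i(\SSS^k\setminus C',\SSS^k\setminus C;A)\cong H^{k-i}(C,C';A)$.
\end{itemize}

A continuous subanalytic map germ $f$ is \emph{linearly vertex approaching} (l.v.a.) if $|f(x)|/|x|$ stays between two positive constants. An \emph{embedding} is an injective l.v.a.\ map defined on a closed germ. Let $\hD_n$ be the germ of $\RR_{\geq0}^{n+1}$, which is the cone over the standard $n$-simplex. An embedding $\rho:\hD_n\to\RR^{n+1}$ has a sign $\sgn(\rho)=\pm1$, according to its effect on the orientation of the interior.

A \emph{conical triangulation} of a closed germ $T$ is an l.v.a.\ homeomorphism $h:CK\to T$, where $CK$ is the germ of the cone over a finite simplicial complex $K$ lying in a standard simplex. Once the vertices are ordered, each $n$-simplex of $K$ gives an embedding $\hD_n\to T$. We call its image a \emph{cone} of the triangulation.

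Given finitely many subgerms of $T$ and an l.v.a.\ function $\varphi:T\to[0,\infty)$, there is a conical triangulation compatible with the subgerms and such that $\varphi(h(u))=|u|_1$. To get it, trivialize $\varphi$ over $(0,\epsilon]$ by Hardt's Theorem and triangulate one fibre. In particular, two conical triangulations have a common refinement.

\subsection{The MD complexes}

An \emph{$n$-simplex} of a germ $W$ is an l.v.a.\ map $\sigma:\hD_n\to W$. Its boundary is $\sum_k(-1)^k\sigma j_k$, where the $j_k:\hD_{n-1}\to\hD_n$ are the inclusions of the facets.

Consider a subanalytic triangulation of a representative of $\hD_n$, compatible with the faces, all of whose maximal simplices contain $0$. A family of embeddings $\rho_i:\hD_n\to\hD_n$ which parametrize these maximal simplices, face to face, is a \emph{homological subdivision}. Every conical triangulation of $\hD_n$ compatible with the faces gives one.

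\begin{definition}[{\cite[Section 3]{MDH}}]
Let $A$ be an abelian group. The group $M_n(W)$ consists of the finite $A$-linear combinations of $n$-simplices of $W$, modulo the relations
$$a[\sigma]=\sum_i\sgn(\rho_i)\,a[\sigma\rho_i]$$
for all $a\in A$ and all homological subdivisions. Given a metric $d_W$ and $0<b<\infty$, write $\sigma\sim_b\sigma'$ if $d_W(\sigma(u),\sigma'(u))=o(|u|^b)$. The group $M^b_n(W)$ is the quotient of $M_n(W)$ by the relations $a[\sigma]=a[\sigma']$ for $\sigma\sim_b\sigma'$. We set $M^\infty:=M$. The homology of $M^b_\bullet(W)$ is $MDH^b_\bullet(W;A)$.
\end{definition}

These are the complexes $MDC^b_\bullet(W;A)$ of~\cite{MDH}. The boundary is well defined because $\sim_b$ passes to facets, and because the interior facets of a subdivision cancel in pairs while the others subdivide the facets of $\hD_n$. Unless we say otherwise, the metric is the outer one, that is, the restriction of $d$. We write constructions on simplices with integer coefficients, and tensor them with $A$ without comment.

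\subsection{Chains parametrized by closed germs}

Let $T\subset\RR^{n+1}$ be a closed germ and let $f:T\to W$ be l.v.a. Define
$$[f|T]:=\sum_i\sgn(\rho_i)[f\rho_i]\in M_n(W),$$
where the $\rho_i$ parametrize the $(n+1)$-dimensional cones of a conical triangulation of $T$. The cones of a refinement, pulled back by $\rho_i$, give a homological subdivision of $\hD_n$. Hence the sum does not depend on the triangulation, and $[\sigma|\hD_n]=[\sigma]$. Choosing compatible triangulations, or transporting one by a homeomorphism, gives two rules.
\begin{enumerate}
\item[(R1)] If $T$ is a finite union of closed subgerms $T_j$ whose pairwise intersections have dimension at most $n$, then $[f|T]=\sum_j[f|T_j]$. The terms with $\dim T_j\le n$ are zero.
\item[(R2)] If $\psi:T'\to T$ is an l.v.a.\ homeomorphism with constant orientation sign $\varepsilon$ on the interior of $T'$, then $[f\psi|T']=\varepsilon[f|T]$.
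\end{enumerate}

\begin{lema}\label{lem:support}
For every germ $W\subset\RR^m$ the map $M_\bullet(W)\to M_\bullet(\RR^m)$ is injective. For closed germs $F,G\subset\RR^m$ we have $M_\bullet(F)\cap M_\bullet(G)=M_\bullet(F\cap G)$ and $M_\bullet(F)+M_\bullet(G)=M_\bullet(F\cup G)$.
\end{lema}

\begin{proof}
By (R1) and (R2), the formula $[\sigma]\mapsto[\sigma|\sigma^{-1}(F)]$ defines a homomorphism $M_n(\RR^m)\to M_n(F)$. It is left inverse to the natural map, and it sends chains of $G$ to chains of $F\cap G$. This proves injectivity for closed germs, and the first equality. Injectivity in general follows, since every chain of $W$ comes from a closed subgerm, the union of the images of its simplices. For the second equality, triangulate $\hD_n$ compatibly with $\sigma^{-1}(F)$ and $\sigma^{-1}(G)$.
\end{proof}

A \emph{homotopy of simplices} is an l.v.a.\ map $F$ defined on the conical prism
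$$P_n:=\{(u,s|u|_1):u\in\hD_n,\ 0\le s\le1\}.$$
We write its values as $F_s(u)$. The usual decomposition of a prism into $n+1$ simplices gives a chain $\Pi(F)$, equal to $[F|P_n]$ up to a sign depending only on $n$. It satisfies the usual identity
\begin{equation}\label{eq:prism}
[F_1]-[F_0]=\partial\Pi(F)+\sum_k(-1)^k\,\Pi(Fj_k),
\end{equation}
where $(Fj_k)_s=F_sj_k$, and the sum is empty for $n=0$.

\section{The \texorpdfstring{$\infty$}{infinity}-MD Homology and the link}\label{sec:link}

\begin{prop}\label{prop:link}
For every germ $W$ and small $t$ we have $H_\bullet(M(W))\cong H_\bullet(W_t;A)$. For germs $W\subset W'$, the isomorphisms can be chosen to commute with the maps induced by the inclusion.
\end{prop}

\begin{proof}
\emph{Homotopies.} Let $H_s:W\to W$, $0\le s\le 1$, be a continuous subanalytic homotopy which preserves the norm. It turns each simplex $\sigma$ into a homotopy of simplices $H\sigma$. Given a homological subdivision $\{\rho_i\}$, the embeddings $(u,s|u|_1)\mapsto(\rho_i(u),s|\rho_i(u)|_1)$ tile $P_n$ and have signs $\sgn(\rho_i)$. By (R1) and (R2), the assignment $[\sigma]\mapsto\Pi(H\sigma)$ is well defined. By~\eqref{eq:prism} it is a chain homotopy between $H_0$ and $H_1$.

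\emph{Arcs.} Let $W$ be an arc, with parametrization $\gamma$ by the norm. Given a simplex $\sigma$, triangulate $\hD_n$ with $\varphi=|\sigma|$. Every piece of $\sigma$ is then the same simplex $\kappa_n(u)=\gamma(|u|_1)$. For $n\geq1$, cutting the standard simplex linearly in two gives $[\kappa_n]=2[\kappa_n]$, so $M_n(W)=0$. A homological subdivision of $\hD_0$ is a single map of sign $+1$, so $M_0(W)=A$.

\emph{The general case.} Take a conical triangulation $h:CK\to\RR^m$ compatible with $W$ and $W'$, with $|h(u)|=|u|_1$. For each subcomplex $L$ of $K$, it maps the simplicial chain complex $C_\bullet(L;A)$ to $M_\bullet(h(CL))$. By the first two steps this map is a quasi-isomorphism when $L$ is a simplex. Any other nonempty $L$ is a union of two proper subcomplexes. So it is a quasi-isomorphism for all $L$, by induction, the Mayer--Vietoris sequence given by Lemma~\ref{lem:support}, and the five lemma.

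The link $W_t$ is identified with a union $\Lambda$ of open simplices of $K$. Subdivide $K$ barycentrically, and let $L$ be the subcomplex spanned by the vertices lying in $\Lambda$. Shrinking the barycentric coordinates of the other vertices to zero is a semialgebraic deformation retraction of $\Lambda$ onto $L$. Its cone is a norm-preserving deformation retraction of $W$ onto $h(CL)$. Thus both groups in the statement are identified with $H_\bullet(L;A)$. These identifications are compatible with those for $W'$.
\end{proof}

\section{Two properties of \texorpdfstring{$b$}{b}-MD chains}\label{sec:finiteb}

In this section $1\le b<\infty$. Finiteness of $b$ allows us to move a simplex away from its boundary.

\begin{lema}\label{lem:shrink}
For every $n$-simplex $\sigma$ there is an embedding $\iota:\hD_n\to\hD_n$ which sends $\hD_n\setminus\{0\}$ into the interior and satisfies $\sigma\iota\sim_b\sigma$.
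\end{lema}

\begin{proof}
Let $\alpha$ be a H\"older exponent of $\sigma$. Take $\iota(u)=u+|u|_1^N(1,\dots,1)$, for an integer $N\ge2$ with $N\alpha>b$.
\end{proof}

\begin{prop}\label{prop:thick}
Let $X\subset X'$ be germs such that $d(x,X)=o(|x|^b)$ for $x\in X'$. Then $M^b_\bullet(X)\to M^b_\bullet(X')$ is an isomorphism.
\end{prop}

\begin{proof}
Let $\sigma$ be an $n$-simplex of $X'$. Call a conical triangulation $\{\rho_i\}$ of $\hD_n$ \emph{adapted} to $\sigma$ if for each $i$ there is a simplex $\tau_i$ of $X$ with $\tau_i\sim_b\sigma\rho_i$.

Adapted triangulations exist. Fix an integer $N>b$. Definable choice gives a subanalytic map $p:X'\to X$, possibly discontinuous, with $|p(x)-x|\le d(x,X)+|x|^N$. Triangulate $\hD_n$ so that $p\sigma$ is continuous on each open cone. Put $\tau_i=p\sigma\rho_i\iota_i$, where $\iota_i$ is given by Lemma~\ref{lem:shrink} for $\sigma\rho_i$. This map is continuous off the vertex and differs from $\sigma\rho_i$ by $o(|u|^b)$. Since $b\geq 1$, it is a simplex.

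Set $r(\sigma):=\sum_i\sgn(\rho_i)[\tau_i]\in M^b_n(X)$. This does not depend on the choice of the $\tau_i$. A refinement of an adapted triangulation is adapted and gives the same sum, as one sees by subdividing the $\tau_i$. So $r(\sigma)$ depends only on $\sigma$.

Two $b$-equivalent simplices have the same adapted triangulations and the same $\tau_i$. Given a homological subdivision $\{\lambda_j\}$, choose an adapted triangulation compatible with the images of the $\lambda_j$. Its pullback by $\lambda_j$ is adapted to $\sigma\lambda_j$, whence $r(\sigma)=\sum_j\sgn(\lambda_j)r(\sigma\lambda_j)$. Thus $r$ descends to $M^b_n(X')$, and by construction it is inverse to the natural map.
\end{proof}

\begin{prop}\label{prop:vanish}
If $\dim Y\le n$, then $M^b_n(Y)=0$.
\end{prop}

\begin{proof}
For $n=0$ there are no simplices. Let $n\geq 1$ and let $\sigma$ be an $n$-simplex of $Y$. We cut $\sigma$ into pieces each of which equals twice itself. Use coordinates $(t,y,z)\in\RR\times\RR^{n-1}\times\RR$ and put $\pr(t,y,z)=(t,y)$.

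\emph{Step 1: $\sigma$ does not depend on $z$.} Decompose the graph $\{(|\sigma(u)|,\sigma(u),u)\}$ into cells; this partitions $\hD_n$. By triangulation and Lemma~\ref{lem:shrink}, it is enough to show that $[\sigma\rho]=0$ when $\rho:\hD_n\to\hD_n$ is an embedding which sends $\hD_n\setminus\{0\}$ into one piece $D$.

The cell over $D$ has $n+1$ free coordinates. They define a homeomorphism $\psi$ from $D$ onto an open cell $V\subset\RR^{n+1}$. The first free coordinate is $t=|\sigma|$, which is not constant on $D$. The last one is a coordinate of $u$, because $(|\sigma|,\sigma)$ ranges over a set of dimension at most $n$. Therefore $\sigma=g\circ\pr\circ\psi$ on $D$, where $g:\pr(V)\to Y$ is continuous, subanalytic and satisfies $|g(t,y)|=t$.

Extend $\psi$ and $g$ by $0\mapsto0$. Then $\psi\rho$ is an embedding, the coordinate $t$ is comparable to the norm on its image $T$, and $[\sigma\rho]=\pm[g\pr|T]$ by (R2).

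\emph{Step 2: we may assume that $\pr$ is finite-to-one on the boundary $B$ of $T$.} Fix an integer $N>b$. For small $t>0$, the $t$-slice of $T$ is a compact subset of $V$, and the $t$-slice of $B$ has dimension less than $n$. By good directions and uniform continuity there is $v(t)\in\RR^{n-1}$, with $|v(t)|\le1$, such that
\begin{itemize}
\item the map $(y,z)\mapsto y+zv(t)$ is finite-to-one on the $t$-slice of $B$;
\item on the $t$-slice of $T$, the point $g(t,y+zv(t))$ is defined and lies within $t^N$ of $g(t,y)$.
\end{itemize}
By definable choice we can take $v$ subanalytic, hence continuous for small $t>0$. The shear $\chi(t,y,z)=(t,y+zv(t),z)$ preserves orientation and embeds $T$. In $M_n^b(Y)$ we get $[g\pr|T]=[g\pr\chi|T]=[g\pr|\chi(T)]$. Replace $T$ by $\chi(T)$.

\emph{Step 3: halving.} Take a cell decomposition of $\RR^{n+1}$ compatible with $T$ and $B$, and a conical triangulation of $\RR^n$ compatible with the projected cells. Let $G$ be an $n$-dimensional cone. Over its interior, $B$ consists of the graphs of continuous functions $f_1<\dots<f_k$, and $T$ consists of these graphs and some of the bands between consecutive ones.

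Each $f_j$ extends continuously to $G$. Indeed, $f_j$ is bounded and $G$ is a topological simplex, so the limit values of $f_j$ at a point of $G$ form a nonempty connected set. This set lies in a fibre of $B$, which is finite.

By (R1) it remains to show that $[g\pr|Q]=0$ for each closed band
$$Q=\{(x,z):x\in G,\ f_j(x)\le z\le f_{j+1}(x)\}\subset T.$$
The maps $(x,z)\mapsto(x,\tfrac12(z+f_i(x)))$, for $i=j,j+1$, embed $Q$ as its lower and its upper half. They preserve orientation and do not change $g\pr$. By (R1) and (R2) we have $[g\pr|Q]=2[g\pr|Q]$, so this class is zero.
\end{proof}

\section{Cycles in horn neighborhoods}

\begin{definition}
Let $Y\subset\RR^m$ be a germ, $c>1$ and $\eta>0$. Put $\delta_Y(x):=d(x,Y_{|x|})$. The \emph{spherical horn} and the \emph{horn} neighborhoods of $Y$ are the germs of
$$S\calH_{c,\eta}(Y):=\{x:\delta_Y(x)<\eta|x|^c\},\qquad \calH_{c,\eta}(Y):=\bigcup_{y\in Y}\{x:|x-y|<\eta|y|^c\},$$
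where $y$ runs over a small representative. For rational $c$ we write $N_c(Y):=S\calH_{c,1}(Y)\cup\{0\}$. This germ is subanalytic; horns with irrational $c$ need not be.
\end{definition}

The next lemma is a form of the order comparison for arcs in~\cite{BF}.

\begin{lema}\label{lem:sphere}
If $Y\neq\{0\}$, then $\delta_Y(x)\le3\,d(x,Y)$ near the origin.
\end{lema}

\begin{proof}
We claim that $d(y,Y_t)\le2\bigl||y|-t\bigr|$ for all small $y\in Y$ and small $t>0$. This is clear for $y=0$. If the claim fails, curve selection gives an arc $(y(s),t(s))\to(0,0)$ of counterexamples, which we parametrize so that $|y(s)|=s$. The derivative $y'(s)$ tends to the unit vector $\lim y(s)/s$, so $y$ is $2$-Lipschitz near $0$. The point $y(t(s))\in Y_{t(s)}$ gives a contradiction.

It follows that $\delta_Y(x)\le|x-y|+2\bigl||y|-|x|\bigr|\le3|x-y|$ for all small $x$ and all small $y\in Y$.
\end{proof}

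\begin{prop}\label{prop:horn}
Let $Z\subset\RR^m$ be a germ with $\dim Z\le n$, and let $c'>c>1$ be rational. Then every $n$-cycle of $M_\bullet(N_{c'}(Z))$ bounds in $M_\bullet(N_c(Z))$.
\end{prop}

\begin{proof}
We may assume $Z\ne\{0\}$, so $n\geq1$. Let $\Sigma_t:=t^{-1}Z_t$. For small $t$ it is a subset of dimension at most $n-1$ of the unit sphere $\SSS$ of $\RR^m$. Let $U'_t\subset U_t$ be its open neighborhoods in $\SSS$ of radii $r'=t^{c'-1}$ and $r=t^{c-1}$. By Proposition~\ref{prop:link} we must show that $H_n(U'_t;A)\to H_n(U_t;A)$ is zero for small $t$. Both groups vanish if $n\geq m$, so assume $n\le m-1$.

By Hardt's Theorem, a triangulation of one of the compact sets $C_t:=\SSS\setminus U_t$ extends to a subanalytic family of triangulations, for small $t$. Let $C'_t$ be the skeleton of dimension $q:=m-n-2\geq-1$. Duality gives
$$H_{n+1}(\SSS\setminus C'_t,U_t;A)\cong H^q(C_t,C'_t;A)=0.$$
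So $H_n(U_t;A)\to H_n(\SSS\setminus C'_t;A)$ is injective, and it is enough to contract $U'_t$ to a point inside $\SSS\setminus C'_t$.

To choose the point, consider
$$D_t:=\{\alpha z+\beta y:\ z\in\Sigma_t,\ y\in C'_t\cup\{0\},\ \alpha,\beta\in\RR\}\subset\RR^m.$$
It is invariant under scalars and has dimension at most $(n-1)+q+2=m-1$. Hence $\bigcup_{t>0}D_t\times\{t\}$ has dimension at most $m$, and its frontier cannot contain $\RR^m\times\{0\}$. So there are $e\in\SSS$ and $\lambda>0$ such that $d(e,D_t)\geq\lambda$ for all small $t$.

For $x\in U'_t$ and $0\le s\le1$ put $x_s=(1-s)x+se$, and choose $z\in\Sigma_t$ with $|x-z|<r'$. Suppose that $x_s=0$ or $x_s/|x_s|\in C'_t$. Then $x_s-(1-s)z$ belongs to $D_t$ and lies within $r'$ of $se$, so $s\lambda\le r'$. For small $t$ it follows that
$$|x_s-z|\le r'+2s\le(1+2/\lambda)r'<r/2.$$
Thus $x_s\neq0$ and $x_s/|x_s|$ is at distance less than $r$ from $z$. It therefore lies in $U_t$, which is disjoint from $C'_t$, a contradiction. So $x_s/|x_s|$ is the required contraction.
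\end{proof}

\section{Finiteness properties}

\subsection{Finite generation}

\begin{theo}\label{theo:main}
Let $X$ be a subanalytic germ with the inner or the outer metric, and let $b\in(0,\infty]$. There is a finite simplicial complex $K$ such that
$$MDH^b_\bullet(X;A)\cong H_\bullet(K;A)$$
for every abelian group $A$, naturally in $A$. In particular, $MDH^b_\bullet(X;A)$ is a finitely generated $A$-module for every ring $A$ whose ideals $A[k]:=\{a:ka=0\}$, $k\geq1$, are finitely generated.
\end{theo}

The condition on $A$ holds for Noetherian rings, torsion-free rings and algebras over a field. The proof needs three preparatory results. The first one removes the inner metric.

\begin{lema}\label{lem:inner}
Every germ $X$ admits an l.v.a.\ homeomorphism onto a germ $X'$ which is bi-Lipschitz from the inner metric of $X$ to the outer metric of $X'$.
\end{lema}

\begin{proof}
Take a bounded connected representative. By~\cite{KO}, its inner metric is bi-Lipschitz equivalent to a subanalytic metric $d'$, and it is a finite union of subanalytic sets $\Gamma_1,\dots,\Gamma_k$ such that any $x,y\in\Gamma_j$ are joined in $\Gamma_j$ by a path of length $O(|x-y|)$. Concatenating such paths gives $d'(x,y)=O(|x-y|)$ for $x\in\Gamma_j$ and $y\in X\cap\overline{\Gamma}_j$. So $d'$ induces the usual topology, and $d'(x,0)=O(|x|)$ near $0$.

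Let $f_j(x)=d'(x,\Gamma_j)-d'(0,\Gamma_j)$ and $\Phi(x)=(x,f_1(x),\dots,f_k(x))$. The map $\Phi$ is Lipschitz for $d'$, and it is an l.v.a.\ homeomorphism onto its image $X'$. Let $x\ne y$ with $y\in\Gamma_j$, and put $a=|\Phi(x)-\Phi(y)|$. Then $d'(x,\Gamma_j)\le a$, so some $z\in\Gamma_j$ has $d'(x,z)\le2a$. Since $|x-y|\le a$, we get $|z-y|=O(a)$. Hence $d'(z,y)=O(a)$ and $d'(x,y)=O(a)$.
\end{proof}

The second one is the heart of the matter. Let $1\le b<\infty$ and let $c>b$ be rational. Proposition~\ref{prop:thick} gives a surjection $M_\bullet(N_c(X))\to M^b_\bullet(N_c(X))\cong M^b_\bullet(X)$. These maps are compatible, so by Lemma~\ref{lem:support} they define a surjective chain map
$$\pi^b:\bigcup_{c>b}M_\bullet(N_c(X))\longrightarrow M^b_\bullet(X).$$

\begin{prop}\label{prop:compare}
The map $\pi^b$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
We show that $\ker\pi^b$ is acyclic. An $n$-cycle of the kernel has the form
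$$w=\sum_ia_i([\sigma'_i]-[\sigma_i]),$$
where $\sigma_i\sim_b\sigma_i'$ are simplices of some $N_c(X)$ with $c>b$. By the Puiseux property there is $\beta>b$ such that $|\sigma_i'(u)-\sigma_i(u)|=O(|u|^\beta)$ for all $i$. Choose rational numbers
$$b<c_0<c_1<c_2<\min(\beta,c).$$
Let $Y$ be the union of the images of the $\sigma_i$, and let $Z\subset Y$ be the union of the images of their facets. Then $\dim Y\le n+1$ and $\dim Z\le n$. Since $Y\subset N_c(X)$, the triangle inequality gives $N_{c_1}(Y)\subset N_{c_0}(X)$.

The homotopies $(1-s)\sigma_i+s\sigma_i'$ are l.v.a., because $\beta>1$. By Lemma~\ref{lem:sphere} they lie in $N_{c_2}(Y)$, and their restrictions to the facets lie in $N_{c_2}(Z)$. So, by~\eqref{eq:prism}, the cycle $w$ is homologous in $N_{c_2}(Y)$ to a cycle of $N_{c_2}(Z)$. That cycle bounds in $N_{c_1}(Z)$ by Proposition~\ref{prop:horn}. Therefore $w=\partial v$ for some $v\in M_{n+1}(N_{c_1}(Y))$.

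By Propositions~\ref{prop:thick} and~\ref{prop:vanish} we have $M^b_{n+1}(N_{c_1}(Y))\cong M^b_{n+1}(Y)=0$. Hence $v$ vanishes in $M^b_{n+1}(N_{c_0}(X))$, that is, $v\in\ker\pi^b$.
\end{proof}

The third one is a standard consequence of Hardt's Theorem; compare~\cite[Lemma 2.24]{BB}.

\begin{lema}\label{lem:family}
Let $(W^s)_{s\in\RR}$ be an increasing family of subsets of $\RR^m$, definable in an o-minimal expansion of the real field. There are finitely many definable functions $\theta_j$ on an interval $(0,\epsilon)$ such that, for $0<t<\epsilon$, the inclusion $W^s_t\subset W^{s'}_t$ is a homotopy equivalence whenever $[s,s']$ contains no $\theta_j(t)$.
\end{lema}

\begin{proof}
Apply Hardt's Theorem to the map $(x,s)\mapsto(|x|,s)$ on $\{(x,s):x\in W^s\}$. Refine the resulting partition of $\RR^2$ to a cell decomposition, and let the $\theta_j$ be the functions whose graphs are cells over $(0,\epsilon)$. If $[s,s']$ contains no $\theta_j(t)$, the preimage $P$ of $\{t\}\times[s,s']$ is a product. So the inclusions of both end fibres in $P$ are homotopy equivalences. The map $(x,\tau)\mapsto(x,s')$ retracts $P$ onto the top fibre, hence is a homotopy equivalence too. Its restriction to the bottom fibre is the inclusion in the statement.
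\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The homeomorphism of Lemma~\ref{lem:inner} matches simplices and relations, so we may assume that the metric is the outer one. We also assume $X\neq\{0\}$. For $b=\infty$ apply Proposition~\ref{prop:link}. For $b<1$ any two $n$-simplices are $b$-equivalent, so $M^b_\bullet(X)$ is $A$ in degree $0$ and zero elsewhere, exactly as for an arc.

Let $1\le b<\infty$. Apply Lemma~\ref{lem:family} to the subanalytic family $W^s=\{\delta_X<s\}$. The link of $S\calH_{c,\eta}(X)$ is $W^{\eta t^c}_t$. Each nonzero $\theta_j$ is asymptotic to some $a_jt^{\beta_j}$ with $\beta_j\in\QQ$. Put
$$E:=\{1\}\cup\{\beta_j:\beta_j>1\},$$
and let $b^+$ be the least element of $E\cup\{\infty\}$ greater than $b$. If $c,c'\in(b,b^+)$ and $\eta,\eta'>0$, then for small $t$ no $\theta_j(t)$ lies between $\eta t^c$ and $\eta't^{c'}$. Thus:
\begin{enumerate}
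\item[$(*)$] the links of any two spherical horns of $X$ with exponents in $(b,b^+)$ are nested, and the inclusion is a homotopy equivalence.
\end{enumerate}
By Proposition~\ref{prop:link}, the direct system $H_\bullet(M(N_c(X)))$ is therefore constant for $c\in(b,b^+)$. Homology commutes with direct limits, so Proposition~\ref{prop:compare} gives isomorphisms
\begin{equation}\label{eq:iso}
H_\bullet(N_c(X)_t;A)\cong H_\bullet(M(N_c(X)))\xrightarrow{\ \pi^b\ }MDH^b_\bullet(X;A)
\end{equation}
for rational $c\in(b,b^+)$ and small $t$. Like every subanalytic link, $N_c(X)_t$ has the homotopy type of a finite simplicial complex $K$.

Finally, $C_\bullet(K;\ZZ)$ is a finite direct sum of complexes of the forms $\ZZ$ and $\ZZ\xrightarrow{k}\ZZ$. So $H_\bullet(K;A)$ is a finite direct sum of modules $A$, $A/kA$ and $A[k]$.
\end{proof}

\subsection{Jumping rates and Birbrair's conjecture}

A \emph{jumping rate} of $X$ is a number $b$ such that $MDH^{b+\epsilon}_\bullet(X;A)\to MDH^{b-\epsilon}_\bullet(X;A)$ fails to be an isomorphism for all small $\epsilon>0$. We keep the notation of the last proof.

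\begin{cor}\label{cor:jumps}
For the inner or the outer metric, a germ has finitely many jumping rates, and they are rational.
\end{cor}

\begin{proof}
If $1\le b\le b_1<b^+$, apply~\eqref{eq:iso} to $b$ and to $b_1$ with the same $c\in(b_1,b^+)$. This shows that $MDH^{b_1}_\bullet\to MDH^b_\bullet$ is an isomorphism. For $b<1$ the complex does not depend on $b$. So all jumping rates lie in the finite set $E\subset\QQ$.
\end{proof}

\begin{cor}\label{cor:horn}
Let $X$ be a germ with the outer metric, let $1\le b<\infty$ and let $\eta>0$. There is $b'>b$ such that, for every real $c\in(b,b')$, the group $MDH^b_\bullet(X;A)$ is isomorphic to the singular homology of each of the punctured germs $S\calH_{c,\eta}(X)\setminus\{0\}$ and $\calH_{c,\eta}(X)\setminus\{0\}$.
\end{cor}

\begin{proof}
Horns are definable in the o-minimal structure $\RR_{an,\exp}$ (see~\cite{DM}). By Hardt's Theorem, small punctured representatives of them have the homotopy type of their links. The spherical case thus follows from $(*)$ and~\eqref{eq:iso}.

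For $c>1$, the germ $\calH_{c,\eta}(X)$ is represented by
$$\{x:\ |x|<\tfrac12,\ |x-y|<\eta|y|^c\text{ for some }y\in X\text{ with }0<|y|\le2|x|\}.$$
These sets form a family which is definable in $\RR_{an,\exp}$ and increasing in $s=-c$. Apply Lemma~\ref{lem:family} to it. Each of the resulting functions has a limit in $[-\infty,\infty]$ as $t\to0$. Choose $b'\in(b,b^+)$ so that none of these limits lies in $(-b',-b)$.

For $b<c'<c<b'$, Lemma~\ref{lem:sphere} gives inclusions of germs
$$S\calH_{c,\eta}(X)\subset\calH_{c,\eta}(X)\subset S\calH_{c',\eta}(X)\subset\calH_{c',\eta}(X).$$
On the homology of the links, the composite of any two consecutive maps is an isomorphism. Hence all three maps are isomorphisms.
\end{proof}

\section{Final remarks}

Two hypotheses above do not appear in the corresponding statements of the arXiv version of~\cite{MDH}. Both are necessary.

\begin{remark}\label{rem:rings}
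Finite generation is stated there for an arbitrary ring. Let $L$ be a polyhedron obtained by attaching a disc to a circle by a map of degree $k$, and let $X$ be the straight cone over $L$. By Proposition~\ref{prop:link} we have $MDH^\infty_2(X;A)\cong A[k]$. So Theorem~\ref{theo:main} covers every ring over which finite generation holds for all germs. It fails, for instance, over $A=\ZZ[x_1,x_2,\dots]/(2x_1,2x_2,\dots)$, where $A[2]=(x_1,x_2,\dots)$.
\end{remark}

\begin{remark}
Corollary~\ref{cor:horn} requires $b\geq1$. For $b<1$ a germ $X\ne\{0\}$ in $\RR^m$ has the $b$-MD Homology of a point, whereas its punctured horns of exponent less than $1$ have the homology of $\SSS^{m-1}$.
\end{remark}

\end{document}
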